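\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\def\ep{\varepsilon}
\def\Hy{\mathbb H^4}
\def\reg{{\rm reg}}
\def\Nash{\mathcal N}

\begin{document}
\title{Immortal Ricci flows and hyperbolic four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study immortal Ricci flows on closed four-manifolds, with no bound on the
curvature or the diameter and no non-collapsing assumption. Suppose that the
Einstein limits of such a flow have solvable ends, such as real or complex
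hyperbolic cusps. We bound their curvature energy by the second Betti number,
with sharp constants. It follows that on a hyperbolic four-manifold $N$ every
such flow converges to the hyperbolic metric, and that no such flow exists on
$N\#(S^1\times S^3)$. We do not know whether the assumption on the ends can be
removed.
\end{abstract}
\maketitle

\section{Introduction}

Let $g(t)$, $t\in[0,\infty)$, be a smooth solution of $\partial_tg=-2\Rc$ on a
closed, connected, oriented four-manifold $M$. By work of Bamler \cite{Ba2},
wherever the metrics $g(t)/6t$ do not collapse they subconverge to complete
orbifolds $(Z,h)$ of finite volume with $\Rc=-3h$. We call these the
\emph{Einstein limits} of the flow.

Besson, Courtois and Gallot \cite{BCG} proved that every Einstein metric on a
closed hyperbolic four-manifold is hyperbolic. The corresponding problem for the
Ricci flow asks whether every immortal solution on such a manifold converges to
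the hyperbolic metric. Their proof uses the Gauss--Bonnet formula on all of $M$.
For a flow, the integrand has no sign, and no bound for it is known on the
collapsed part. We replace this step by a topological inequality which requires
no geometric information about $M$ outside the Einstein limits.

We say that $Z$ has \emph{solvable ends} if it is exhausted by compact connected
domains $Z^l$ with smooth, possibly empty, boundary such that each component of
$\partial Z^l$ has virtually solvable fundamental group and
\begin{equation}\label{ends}
\int_{\partial Z^l}\big(|\Rm|\,|{\rm II}|+|{\rm II}|^3\big)\longrightarrow0 .
\end{equation}
This holds if $Z$ is compact. It also holds if $Z$ has finitely many ends, each
smoothly asymptotic to a real hyperbolic, complex hyperbolic or Hilbert modular
cusp.

Let $N=\Hy/\Gamma$ be a closed oriented hyperbolic manifold and let $f:M\to N$
be a smooth map. Fix a decreasing sequence of normal subgroups
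$\Gamma_k\subset\Gamma$ of finite index with trivial intersection. Let $M_k$ be
the pull back by $f$ of the covering $\Hy/\Gamma_k$, and put
\[
\beta(f):=\liminf_{k\to\infty}\frac{b_2(M_k)}{[\Gamma:\Gamma_k]} .
\]

\begin{theo}\label{main}
Let $(M^4,g(t))_{t\in[0,\infty)}$ be a Ricci flow and let $f:M\to N$ have degree
$d>0$. Then there are times $t_i\to\infty$ and a finite or countable family of
pairwise disjoint Einstein limits $Z_j$ along $t_i$ with the following
properties.
\begin{itemize}
\item[(a)] $\sum_j\vol(Z_j)\geq d\vol(N)$. If equality holds, then $M$ is
diffeomorphic to a $d$-fold covering of $N$, and $g(t)/6t$ converges smoothly to
a hyperbolic metric as $t\to\infty$.
\item[(b)] If every $Z_j$ has solvable ends, then
\begin{equation}\label{energy}
\sum_j\Big(\frac{3}{4\pi^2}\vol(Z_j)+\frac1{32\pi^2}\int_{Z_j}|W|^2\Big)
\leq\beta(f).
\end{equation}
In particular $\beta(f)\geq d\chi(N)$, and equality here forces equality in
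{\rm(a)}.
\end{itemize}
\end{theo}

\begin{coro}\label{rigid}
Suppose that $M$ is homotopy equivalent to $N$, or that $M=N\#X$ with
$b_2(X)=0$. If $M$ carries an immortal Ricci flow whose Einstein limits have
solvable ends, then $M$ is diffeomorphic to $N$ and $g(t)/6t$ converges smoothly
to a hyperbolic metric.
\end{coro}

The corollary applies, for example, when $X$ is a homology sphere with
non-trivial fundamental group. In that case $M$ has the same Euler characteristic
and signature as $N$. On an arbitrary $M$, we show that each Einstein limit with
solvable ends satisfies $\int|\Rm|^2\leq32\pi^2(b_2(M)+2)$: see Theorem
\ref{single}.

These results fall short of a full solution of the problem stated above. Part
(a) is unconditional, but part (b) and the corollary are not. The assumption
fails for the product of a closed hyperbolic surface with a cusped one, and we
have not excluded limits with ends of this kind: see Remark \ref{fail}.

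\section{Background, earlier results and notation}

Fang, Zhang and Zhang \cite{FZZ} obtained topological restrictions, including
inequalities of Hitchin--Thorpe type, for long time solutions of the normalised
flow with bounded curvature. In \cite{Is} and \cite{ZZ} such inequalities are
proved and applied under a uniform bound on the scalar curvature of the
normalised flow. These arguments make the trace-free Ricci tensor small in $L^2$
on all of $M$, and this is where the curvature bound is used.

Ozuch \cite{Oz} recently showed that if a complete Ricci-flat four-manifold
bubbles off from $M$, then $\frac1{32\pi^2}\int|\Rm|^2\leq b_2(M)+C$ for a
universal $C$. We use his idea of applying the Gauss--Bonnet formula to a domain
of the limit and estimating its Euler characteristic through the embedding in
$M$. His estimate contains the Betti numbers of the boundary as an error term.
Our application needs an estimate without this term, which we prove in Appendix
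\ref{app}.

The barycentre construction and the scheme of the rigidity argument come from
\cite{BCG}. We also use Ye's theorem \cite{Ye}: in dimension at least three, a
normalised Ricci flow which starts sufficiently close to a closed hyperbolic
manifold converges smoothly to a hyperbolic metric.

\medskip
\noindent{\bf Notation.}
Cohomology has real coefficients, $W$ is the Weyl tensor, and $|\cdot|$ is the
full tensor norm. The Gauss--Bonnet integrand is
$\frac1{32\pi^2}(|\Rm|^2-4|\Rc|^2+R^2)$. If $\Rc=-3h$, it equals
$\frac1{32\pi^2}|\Rm|^2=\frac1{32\pi^2}(24+|W|^2)$. In particular
$\chi(N)=\frac3{4\pi^2}\vol(N)$. Constants $C$ may depend on $N$ and on the given
flow, but not on the time or on the index of a sequence.

We write $\Box=\partial_t-\Delta$. The maximum principle gives $R\geq-2/t$, so
$t^{-2}\vol(M,g(t))$ is non-increasing. For $\tau=t-s>0$, the conjugate heat
kernel measure and the pointed Nash entropy are
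\[
d\nu_{x,t;s}=K(x,t;\cdot,s)\,d\mu_s=(4\pi\tau)^{-2}e^{-w}d\mu_s,\qquad
\Nash_{x,t}(\tau)=\int_Mw\,d\nu_{x,t;s}-2 .
\]
The entropy is non-increasing in $\tau$, and with $\nu=\nu_{x,t;s}$ we have
\begin{equation}\label{nash}
\int_M(|\nabla w|^2+R)\,d\nu\leq\frac2\tau,\qquad
{\rm Var}_\nu(w)\leq2\tau\int_M|\nabla w|^2d\nu .
\end{equation}
See \cite[Section 5]{Ba1}. The second estimate is the Poincar\'e inequality of
Hein and Naber \cite{HN}.

An \emph{Einstein limit along $t_i\to\infty$} is a complete connected orbifold
$(Z,h)$ with isolated singularities and $\Rc=-3h$, together with embeddings
$\phi_i$ into $M$ of open sets exhausting the regular part $Z^\reg$, such that
$\phi_i^*g(t_i)/6t_i\to h$ smoothly on compact sets. After passing to a
subsequence, we orient $Z^\reg$ so that the $\phi_i$ preserve orientation.
Two limits $Z,Z'$ are \emph{disjoint} if, for all compact $P\subset Z^\reg$ and
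$P'\subset Z'^{\,\reg}$, the sets $\phi_i(P)$ and $\phi'_i(P')$ are disjoint for
large $i$.

If they are not disjoint, then along a subsequence the maps
$(\phi_i')^{-1}\phi_i$ converge to an isometry from $Z^\reg$ onto $Z'^{\,\reg}$.
Indeed, they converge near one point, and the limit can be continued along every
path in $Z^\reg$. The image of the path cannot escape to infinity, because $Z'$
is complete. It cannot approach a singular point, because there are arbitrarily
short geodesic loops near such a point. The same applies with $Z$ and $Z'$
interchanged.

We need the following four dimensional case of Bamler's description of blow-down
limits. See \cite[Section 2]{Ba2}, in particular Theorem 2.41 there.

\begin{theo}[Bamler]\label{bamler}
Let $T_i\to\infty$ and $g_i(t)=g(T_it)/T_i$. Suppose that
$\Nash_{x_i,2}(1/2)\geq-Y$ for the flow $g_i$, and let $s_i\in[1,3/2]$. After
passing to a subsequence, there is an Einstein limit $(Z,\phi_i)$ along $s_iT_i$
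such that the measures $\phi_i^*\nu_{x_i,2;s_i}$ converge smoothly on compact
sets to a probability measure on $Z^\reg$.
\end{theo}

\section{Volume and energy of the Einstein limits}

Let $\hat M\to M$ be the pull back by $f$ of $\Hy\to N$, and let
$\hat f:\hat M\to\Hy$ be the equivariant lift of $f$. Let $b_\theta$, for
$\theta\in\partial\Hy$, be the Busemann functions, and let $d\theta$ be a visual
probability measure. By a \emph{family} we mean positive probability densities
$p(x,\theta)$, $x\in\hat M$, such that $x\mapsto p(x,\theta)d\theta$ is
$\Gamma$-equivariant and $x\mapsto\sqrt{p(x,\cdot)}\in L^2(d\theta)$ is locally
Lipschitz. Statements about first derivatives are understood almost everywhere.

The \emph{barycentre} $F(x)$ is the unique minimum point of
$\int b_\theta\,p(x,\theta)\,d\theta$, see \cite{BCG}. It descends to a Lipschitz
map $F:M\to N$, which is homotopic to $f$ because $\Hy$ is uniquely geodesic.
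Given a metric on $M$, the quantities
\[
I=\int\frac{\nabla p\otimes\nabla p}{p}\,d\theta,\qquad
G=\int|\nabla^2\log p|^2\,p\,d\theta
\]
also descend to $M$. We use $G$ only for smooth families. Finally, put
$H=\int(db_\theta\otimes db_\theta)_{F(x)}\,p\,d\theta$. This tensor is positive
definite with trace one. We denote its eigenvalues by $H_1\geq\dots\geq H_4$ and
set $\kappa=1-H_1$.

\begin{lemma}\label{bary}
Every family satisfies $|\Jac F|\leq(\tr I/9)^2$. On a region where
$\tr I\leq12$, the following also hold.
\begin{itemize}
\item[(i)] $\|\Lambda^3dF\|\leq C$, $|dF|\leq C/\kappa$ and
$|\nabla\kappa^2|\leq C$.
\item[(ii)] For a smooth family, $|\nabla\Jac F|\leq C_\delta(1+G^{1/2})$ at
points where $|\Jac F|\geq\delta$.
\item[(iii)] If $\tr I\leq9+o(1)$ and $\Jac F\to1$ along a sequence of families
and points, then $\kappa\to3/4$ and the distance from $dF$ to the orientation
preserving isometries tends to zero.
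\end{itemize}
\end{lemma}

\begin{proof}
We differentiate the equation $\int\nabla b_\theta(F)\,p\,d\theta=0$ and use
$\nabla^2b_\theta={\rm Id}-db_\theta\otimes db_\theta$. This gives
\begin{equation}\label{dF}
({\rm Id}-H)\,dF=-\int\nabla b_\theta\otimes dp\,d\theta .
\end{equation}
By the Cauchy--Schwarz inequality the right hand side equals $H^{1/2}OI^{1/2}$
for some linear map $O$ with $\|O\|\leq1$. Hence
\[
dF=TOI^{1/2},\qquad T:=H^{1/2}({\rm Id}-H)^{-1}.
\]
The algebraic inequality of \cite[Appendix B]{BCG} states that
$\det T\leq(2/3)^4$, with equality only if $H={\rm Id}/4$. Together with
$\det I^{1/2}\leq(\tr I/4)^2$, this bounds the Jacobian.

For $a\geq2$ we have $H_a\leq\min(\kappa,1/2)$. The eigenvalues of $T$ therefore
satisfy $T_1\leq1/\kappa$ and $T_a\leq2\sqrt\kappa$ for $a\geq2$. This gives the
first two bounds in (i), and also
\begin{equation}\label{detT}
\det T\leq8\sqrt\kappa .
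\end{equation}
Differentiating $H$ gives $|\nabla\kappa|\leq C(1+|dF|)\leq C/\kappa$, which
completes (i).

If $|\Jac F|\geq\delta$, then $\kappa\geq c\delta^2$ by \eqref{detT}. The
covariant derivatives of $b_\theta$ are bounded, so differentiating \eqref{dF}
gives
\[
|\nabla dF|\leq C_\delta\Big(1+\int|\nabla^2p|\,d\theta\Big)
\leq C_\delta\big(1+G^{1/2}+\tr I\big).
\]
This proves (ii). In (iii), each of $\det T$, $|\det O|$ and $\det I^{1/2}$ must
approach its upper bound. By \eqref{detT} and compactness, $H\to{\rm Id}/4$.
Moreover $O^*O\to{\rm Id}$ and $I\to\frac94{\rm Id}$, and (iii) follows.
\end{proof}

We now choose a family adapted to the flow. Let $p(x,\theta,0)$ be the Poisson
kernel of $\Hy$ at the point $\hat f(x)$. For each $\theta$, evolve it by the heat
kernel of the lifted flow on $\hat M$. The initial data grow at most
exponentially, and the geometry is bounded on compact time intervals. We
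therefore obtain a smooth family for each $t$, with $\Box p=0$.

Under the Ricci flow, Bochner's formula gives
$\Box(|\nabla p|^2/p)=-2p|\nabla^2\log p|^2$. Also
$\int p\,\nabla^2\log p\,d\theta=-I$, so $G\geq|I|^2\geq\frac14(\tr I)^2$. The
maximum principle on $M$ now gives
\begin{equation}\label{fisher}
\Box\tr I=-2G,\qquad \tr I\leq\frac2t .
\end{equation}

Fix $T_i\to\infty$ and consider the flows $g_i(t)=g(T_it)/T_i$ for $t\in[1,2]$.
They satisfy \eqref{fisher} and $R\geq-2$, and their volumes are bounded. Thus
\[
\frac d{dt}\int_M\tr I\,d\mu\leq-2\int_MG\,d\mu+C,
\]
and we can choose $s_i\in[1,3/2]$ with
\begin{equation}\label{goodtime}
\int_MG\,d\mu_{s_i}\leq C .
\end{equation}
Put $t_i=s_iT_i$, and let $F_i$ be the barycentre map at this time. For the flow
$g_i$ we abbreviate $\mu=\mu_{s_i}$, $\nu_x=\nu_{x,2;s_i}$ and
$\Nash_x=\Nash_{x,2}(1/2)$.

The next lemma shows that the collapsed part of $M$ does not contribute to the
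degree, even if it carries a definite amount of volume.

\begin{lemma}\label{thin}
For every $\ep>0$ there is $Y<\infty$ such that, for all large $i$ and all Borel
sets $E\subset M$,
\[
\int_E|\Jac F_i|\,d\mu\leq\ep+C\sup\{\nu_x(E):\Nash_x\geq-Y\}.
\]
The supremum of the empty set is taken to be zero.
\end{lemma}

\begin{proof}
Write $J=|\Jac F_i|$, so that $J\leq C$. Fix $x\in M$, $\delta>0$ and
$\Lambda>1$. Let $K$ be the density of $\nu_x$, and set
\[
\psi=(J-\delta)_+(K-\Lambda)_+,\qquad
\sigma(z)=\sum_{F_i(y)=z}\psi(y)\quad(z\in N).
\]
The function $\sigma$ is Lipschitz, because $F_i$ is a local diffeomorphism near
the support of $\psi$. Since $\mu\{K>\Lambda\}\leq1/\Lambda$, the area formula and
Lemma \ref{bary}(i) give
\[
\int_N\sigma=\int_M\psi J\,d\mu,\qquad
\int_N|\nabla\sigma|\leq C\int_M|\nabla\psi|\,d\mu,\qquad
\vol\{\sigma>0\}\leq\frac C\Lambda .
\]
By \eqref{nash} we have $\int|\nabla K|\,d\mu\leq C$. We apply H\"older's
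inequality, the Sobolev inequality $\|\sigma\|_{4/3}\leq C\|\sigma\|_{W^{1,1}}$ on
$N$, and Lemma \ref{bary}(ii). The result is
\[
\delta\int_M\psi\,d\mu\leq\int_N\sigma\leq
C_\delta\Lambda^{-1/4}\Big(1+\int_MG^{1/2}d\nu_x\Big).
\]
Moreover $\int\min(K,\Lambda)\,d\mu\leq\nu_x\{K\leq\Lambda^2\}+1/\Lambda$.
Therefore
\begin{equation}\label{pointthin}
\int_MJ\,d\nu_x\leq\delta
+C_\delta\Lambda^{-1/4}\Big(1+\int_MG^{1/2}d\nu_x\Big)
+C\nu_x\{K\leq\Lambda^2\}.
\end{equation}
Suppose that $\Nash_x<-Y$. By the monotonicity of the entropy, the mean of $w$
with respect to $\nu_x$ is at most $2-Y$. Its variance is bounded by
\eqref{nash}. Chebyshev's inequality shows that, for fixed $\Lambda$, the last
term of \eqref{pointthin} tends to zero as $Y\to\infty$, uniformly in $x$ and
$i$.

Next consider $u(\cdot,s)=\int_MK(x,2;\cdot,s)\,d\mu_2(x)$. It solves the
conjugate heat equation with $u(\cdot,2)=1$, so $u\leq4/s^2$ because
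$R\geq-2/s$. At the time $s_i$,
\[
\int_M\Big(\frac4{s_i^2}-u\Big)d\mu
=4\Big(\frac{\vol(M,g_i(s_i))}{s_i^2}-\frac{\vol(M,g_i(2))}{4}\Big)
\longrightarrow0,
\]
since $t^{-2}\vol(M,g(t))$ converges. As $4/s_i^2\geq1$, we obtain
\[
\int_EJ\,d\mu\leq\int_EJu\,d\mu+o(1)
=\int_M\int_EJ\,d\nu_x\,d\mu_2(x)+o(1).
\]
For points with $\Nash_x\geq-Y$ we bound the inner integral by $C\nu_x(E)$. For
the other points we use \eqref{pointthin}, noting that
$\int\!\!\int G^{1/2}d\nu_x\,d\mu_2(x)=\int G^{1/2}u\,d\mu\leq C$ by
\eqref{goodtime}. The lemma follows on choosing first $\delta$, then $\Lambda$,
and then $Y$.
\end{proof}

From now on $M$ carries the metric $g(t_i)/6t_i$, for which $\tr I\leq12$. The
measure $\Jac F_i\,d\mu$ is not affected by this rescaling.

\begin{lemma}\label{decomp}
After passing to a subsequence, there are finitely or countably many pairwise
disjoint Einstein limits $(Z_j,\phi_i^j)$ along $t_i$ with the following
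property. The functions $(\Jac F_i)\circ\phi_i^j$ converge weakly on compact
subsets of $Z_j^\reg$ to bounded functions $\vartheta_j$, and
\[
\sum_jd_j=d\vol(N),\qquad\text{where}\quad d_j:=\int_{Z_j}\vartheta_j .
\]
\end{lemma}

\begin{proof}
Suppose that $Z_1,\dots,Z_{j-1}$ have been chosen. Consider all Einstein limits
along further subsequences which are disjoint from them. If there are none, we
stop. Otherwise we choose one, $Z_j$, whose volume is at least half the supremum
of their volumes, and pass to its subsequence. Finally we take a diagonal
sequence, along which we may also assume the weak convergence.

The volumes of $(M,g(t_i)/6t_i)$ are bounded, so $\sum\vol(Z_j)<\infty$. It
follows that no Einstein limit along a further subsequence is disjoint from all
the $Z_j$.

Let $P_j^l$ be a compact exhaustion of $Z_j^\reg$, and put
$E_i^l=M\setminus\bigcup_{j\leq l}\phi_i^j(P_j^l)$. Since
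$\int_M\Jac F_i\,d\mu=d\vol(N)$, it suffices to prove that
\[
\lim_{l\to\infty}\limsup_{i\to\infty}\int_{E_i^l}|\Jac F_i|\,d\mu=0 .
\]
If this fails, Lemma \ref{thin} provides $c>0$, $Y<\infty$, indices
$i_l\to\infty$ and points $x_l$ with $\Nash_{x_l}\geq-Y$ and
$\nu_{x_l}(E_{i_l}^l)\geq c$. By Theorem \ref{bamler}, along a subsequence there
are an Einstein limit $Z$ and a compact set $P\subset Z^\reg$ whose images meet
$E_{i_l}^l$. Now $Z$ is not disjoint from some $Z_j$. Hence, along a further
subsequence, the images of $P$ lie in the images of a fixed compact subset of
$Z_j^\reg$. For large $l$ this contradicts the definition of $E_{i_l}^l$.
\end{proof}

After another diagonal argument, each $Z_j$ is of one of two types. We call it
\emph{essential} if there is a compact connected domain $P\subset Z_j^\reg$ such
that $f\circ\phi_i^j$ is non-trivial on $\pi_1(P)$ for all large $i$. Otherwise,
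for every such $P$, the map is trivial on $\pi_1(P)$ for all large $i$.

\begin{lemma}\label{sharp}
If $Z_j$ is not essential, then $d_j=0$. In all cases $d_j\leq\vol(Z_j)$. If
equality holds, then $Z_j$ is a closed manifold and is a Riemannian covering of
$N$.
\end{lemma}

\begin{proof}
We omit the index $j$, except on $d_j$. The orbifold $Z$ is complete and has
finite volume, and points have zero $4$-capacity in dimension four. Hence for
each $\ep>0$ there is a smooth function $\alpha:Z^\reg\to[0,\pi/2]$ with compact
support such that
\begin{equation}\label{cut}
\vol(Z\setminus P)+\int_Z|\nabla\alpha|^4\leq\ep,
\qquad P:=\{\alpha=\pi/2\}.
\end{equation}
We can arrange that $P$ contains any given compact subset of $Z^\reg$.

Suppose that $Z$ is not essential. For large $i$, the map $F_i\circ\phi_i$ lifts
to $\Hy$ near $\supp\alpha$. The volume form of $\Hy$ has a bounded primitive.
Stokes' theorem and the bound on $\Lambda^3dF_i$ therefore give
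$|\int\alpha\vartheta|\leq C\int|\nabla\alpha|\leq C\ep$. Letting $\ep\to0$, we get
$d_j=0$.

\emph{The inequality.} We modify the family over $\supp\alpha$. Let $\tilde Z$
be the universal orbifold covering of $Z$. The preimage $\tilde Z^0$ of $Z^\reg$
is simply connected, since the singularities are isolated.

Choose $L$ so large that the first Dirichlet eigenvalue $\lambda$ of a ball of
radius $L$ in $\Hy$ satisfies $4\lambda<9+\ep$. Let $\zeta(r)$ be the
corresponding positive decreasing radial eigenfunction, extended by zero. Volume
comparison in polar coordinates, as in Cheng's theorem \cite{Ch}, gives
\[
\int_{\tilde Z}\zeta'(d(x,y))^2\,dy\leq
\lambda\int_{\tilde Z}\zeta(d(x,y))^2\,dy\qquad(x\in\tilde Z^0).
\]
Let $\Omega\subset\tilde Z^0$ be the preimage of a compact subset of $Z^\reg$.
Let $k(x,\cdot)$ be the probability density on $\Omega$ proportional to
$\zeta(d(x,\cdot))^2$. If the compact subset is large enough, then for all $x$
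lying over $\supp\alpha$,
\begin{equation}\label{kernel}
\int_\Omega\frac{|\nabla_xk|^2}{k}\,dy=4\int_\Omega|\nabla_x\sqrt k|^2\,dy
\leq4\,\frac{\int_\Omega\zeta'(d(x,y))^2dy}{\int_\Omega\zeta(d(x,y))^2dy}
\leq9+\ep .
\end{equation}

Let $Q\subset\tilde Z^0$ be a compact connected domain. Its loops are contractible
in some larger compact subset of $\tilde Z^0$. So, for large $i$, the covering
$\hat M$ becomes trivial when pulled back to $Q$ by $\phi_i$ and the projection.
Up to deck transformations, the pairs $(x,y)$ with $x$ over $\supp\alpha$ and
$k(x,y)>0$ lie in a compact set. Thus, for large $i$, a lift $\hat x\in\hat M$ of
the image of $x$ determines a lift $\hat y$ of the image of each such $y$. This
rule is locally constant in $x$, commutes with $\Gamma$, and is unchanged by deck
transformations of $\tilde Z$. We may therefore define a new family by
\[
p'(\hat x,\theta)=\cos^2\!\alpha\;p(\hat x,\theta)
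+\sin^2\!\alpha\int_\Omega k(x,y)\,p(\hat y,\theta)\,dy
\]
over $\phi_i(\supp\alpha)$, and by $p'=p$ elsewhere.

The function $(a,v)\mapsto|v|^2/a$ is convex and homogeneous of degree one. Using
this and \eqref{kernel}, we find
\[
\tr I'\leq4|\nabla\alpha|^2+12\cos^2\!\alpha+(9+\ep)\sin^2\!\alpha+o(1)
\]
as $i\to\infty$. The barycentre map $F_i'$ of $p'$ has degree $d$ and equals
$F_i$ outside $\phi_i(\supp\alpha)$. The two Jacobians therefore have the same
integral over this set. By Lemma \ref{bary} and \eqref{cut}, for large $i$,
\begin{equation}\label{almost}
\int_{\phi_i(P)}\Jac F_i'\,d\mu\geq d_j-C\ep,\qquad
\Jac F_i'\leq\Big(\frac{\tr I'}9\Big)^2\leq1+C\ep\quad\text{on }\phi_i(P).
\end{equation}
Letting $\ep\to0$ proves that $d_j\leq\vol(Z)$.

\emph{The case of equality.} Take $\ep_l\to0$ and sets $P_l$ exhausting $Z^\reg$.
For each $l$, let $\Phi_l=F_i'\circ\phi_i$ with $i$ sufficiently large. By
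\eqref{almost}, $\Jac\Phi_l\to1$ in $L^1_{\rm loc}$. Lemma \ref{bary}(iii) shows
that $\kappa\to3/4$ in measure. Since $\kappa^2$ is uniformly Lipschitz, this
convergence is locally uniform. By Lemma \ref{bary}(i), the maps $\Phi_l$ are then
uniformly Lipschitz on compact sets, and they subconverge to a map
$\Phi:Z^\reg\to N$.

Lemma \ref{bary}(iii) and weak lower semicontinuity give $|d\Phi|^2\leq4$. Weak
continuity of Jacobians gives $\Jac\Phi=1$. Hence $d\Phi$ is an orientation
preserving isometry almost everywhere. A Lipschitz map with this property is a
smooth local isometry, see \cite{KMS}.

Near a singular point of $Z$, the map $\Phi$ takes values in a small ball of $N$.
The holonomy of the hyperbolic structure on a punctured neighbourhood of the
point is therefore trivial, and so is the local group. Thus $Z$ is a complete
manifold and $\Phi$ is a covering. It is a finite covering because
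$\vol(Z)<\infty$.
\end{proof}

We now turn to the energy. Let $Z$ have solvable ends, and let $D$ be obtained
from $Z^l$ by removing small open balls around its singular points. If there are
$m$ such points, the orbifold Euler characteristic of $Z^l$ is at most
$\chi(D)+m$. The Gauss--Bonnet formula with boundary and \eqref{ends} give
\begin{equation}\label{GB}
\frac1{32\pi^2}\int_{Z^l}|\Rm|^2\leq\chi(D)+m+o(1)\qquad(l\to\infty).
\end{equation}
The $m$ new boundary components are spherical space forms, so they have $b_1=0$.

\begin{theo}\label{single}
Let $Z$ be an Einstein limit with solvable ends of an immortal Ricci flow on a
closed oriented four-manifold $M$. Then
\[
\frac1{32\pi^2}\int_Z|\Rm|^2\leq b_2(M)+2 .
\]
\end{theo}

\begin{proof}
The domain $D$ in \eqref{GB} is connected and embeds in $M$. Apply Lemma
\ref{top} and let $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
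We keep only the essential limits from Lemma \ref{decomp}. By Lemma \ref{sharp},
\[
d\vol(N)=\sum_jd_j\leq\sum_j\vol(Z_j).
\]
If equality holds, then each $Z_j$ is a closed Riemannian covering of $N$. The
embeddings $\phi_i^j$ are then diffeomorphisms onto $M$ for large $i$. In
particular there is only one limit, and the covering has degree $d$. The metrics
$g(t_i)/6t_i$ converge to its hyperbolic metric up to diffeomorphisms. By Ye's
theorem the normalised flow converges to a metric of constant negative curvature,
and hence $g(t)/6t$ converges to a hyperbolic metric. This proves (a).

For (b), fix finitely many of the $Z_j$, and let $D_j\subset Z_j^l$ be the domains
from \eqref{GB}. Take $l$ large and the removed balls small, and then take $i$
large. The sets $\phi_i^j(D_j)$ are disjoint, and the image $\Pi_j$ of
$\pi_1(D_j)$ in $\Gamma$ is non-trivial. It is infinite, since $\Gamma$ is torsion
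free.

Let $D\subset M$ be the union of these sets, and let $m$ be the total number of
removed balls. Write $n_k=[\Gamma:\Gamma_k]$, and let $D^{(k)}\subset M_k$ be the
preimage of $D$. The boundary components of $D^{(k)}$ still have virtually
solvable fundamental groups. Each spherical boundary component of $D$ has $n_k$
lifts, again because $\Gamma$ is torsion free. Moreover
\[
\frac{b_0(D^{(k)})}{n_k}=\sum_j\frac1{[\Pi_j:\Pi_j\cap\Gamma_k]}
\longrightarrow0 .
\]
Lemma \ref{top}, applied in $M_k$, gives
\[
n_k\big(\chi(D)+m\big)\leq b_2(M_k)+2b_0(D^{(k)}).
\]
Dividing by $n_k$ and letting $k\to\infty$, we get $\chi(D)+m\leq\beta(f)$. We
now use \eqref{GB}, let $l\to\infty$, and then exhaust the set of indices $j$.
This proves \eqref{energy}. The last assertion follows from (a) and
$\chi(N)=\frac3{4\pi^2}\vol(N)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rigid}]
Let $f$ be the homotopy equivalence, or the map which collapses $X$. Orient $M$ so
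that $d=1$. In both cases $b_2(M_k)=b_2(\Hy/\Gamma_k)$. By L\"uck's theorem
\cite{Lu}, the normalised Betti numbers of the coverings $\Hy/\Gamma_k$ converge to
the $L^2$-Betti numbers of $N$. These vanish outside the middle degree \cite{Do}.
Hence $\beta(f)=\chi(N)$, and Theorem \ref{main} applies.
\end{proof}

\appendix
\section{The Euler characteristic of a domain with solvable boundary}\label{app}

Restricting the complementary regions of a three-manifold by means of products in
its cohomology is a classical method; see \cite{Hi} for hypersurfaces of $S^4$.
Here we need a version which allows any number of boundary components.

\begin{lemma}\label{top}
Let $X$ be a closed oriented four-manifold, not necessarily connected. Let
$D\subset X$ be a compact smooth domain such that each component of
$Y=\partial D$ has virtually solvable fundamental group. If $s$ of these
components have $b_1=0$, then
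\[
\chi(D)+s\leq b_2(X)+2b_0(D).
\]
\end{lemma}

\begin{proof}
By geometrisation, a component of $Y$ with $b_1\geq2$ is either $T^3$, with
$b_1=3$, or a circle bundle over $T^2$ of non-zero Euler number, with $b_1=2$.
Let $c_3$ and $c_2$ be the numbers of components of these two kinds. Then
\begin{equation}\label{count}
b_1(Y)-b_0(Y)+s=2c_3+c_2 .
\end{equation}

\emph{Step 1: reduction to the complement.} Let $D'$ be the closure of
$X\setminus D$. Let $A,B\subset H^1(Y)$ be the images of $H^1(D)$ and $H^1(D')$,
and put $q=\codim B$. Let $r$ and $r'$ be the dimensions of the kernels of
$H^2(D)\to H^2(Y)$ and $H^2(D')\to H^2(Y)$. By Lefschetz duality, the images of
these two maps are the annihilators $A^\perp$ and $B^\perp$. Thus
$b_2(D)=r+b_1(Y)-\dim A$. We also have $b_1(D)\geq\dim A$ and
\[
b_3(D)=\dim H^1(D,Y)\geq b_0(Y)-b_0(D)+b_4(D).
\]
Consequently
\[
\chi(D)\leq2b_0(D)+r+b_1(Y)-b_0(Y)-2\dim A .
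\]
On the other hand, the Mayer--Vietoris sequence gives
\[
b_2(X)=\codim(A+B)+r+r'+\dim(A^\perp\cap B^\perp)\geq r+r'+2q-2\dim A .
\]
In view of \eqref{count}, it remains to prove that
\begin{equation}\label{goal}
r'+2q\geq2c_3+c_2 .
\end{equation}
Let $V_3,V_2\subset H^1(Y)$ be the summands belonging to the two kinds of
components. Let $B_3$ be the projection of $B\cap(V_3\oplus V_2)$ to $V_3$, and
let $B_2=B\cap V_2$. Their codimensions $q_3$ in $V_3$ and $q_2$ in $V_2$ satisfy
$q_3+q_2\leq q$.

\emph{Step 2: $q_3\geq c_3$.} By Stokes' theorem, the triple cup product of $Y$
vanishes on $B$. Only the tori contribute to it. With suitable identifications
$V_3=\bigoplus_{a=1}^{c_3}\mathbb R^3$, this means that
\[
\sum_a\det(x_a,y_a,z_a)=0\qquad\text{for all }x,y,z\in B_3 .
\]
We use two opposite filtrations, as in Gowers' proof of the additivity of slice
rank \cite{Go}. Let $U_a^-$ be the space of $a$-th components of those elements of
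$B_3$ which vanish in all positions after $a$. Define $U_a^+$ in the same way,
using the positions before $a$. Then
$\sum_a\dim U_a^\pm=\dim B_3$, and
\[
\det(x,y,z_a)=0\qquad\text{for }x\in U_a^-,\ y\in U_a^+,\ z\in B_3 .
\]
Suppose that $\dim U_a^-+\dim U_a^+\geq5$. Then one of the two spaces is
$\mathbb R^3$, so $z_a$ is arbitrary, and $x,y$ can be chosen independent. This is
a contradiction. Summing over $a$ gives $2\dim B_3\leq4c_3$, that is,
$q_3\geq c_3$.

\emph{Step 3: $r'+2q_2\geq c_2$.} On the $a$-th circle bundle, represent $H^1$ by
the pull backs of constant forms on $T^2$. The product of two such forms is a
multiple of the differential of a connection form. For each $y\in B_2$ choose,
linearly in $y$, a closed form $\tilde y$ on $D'$ which restricts to these
representatives, and to zero on the other components of $Y$.

Let $S$ be the set of indices $a$ for which the projection of $B_2$ to the $a$-th
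summand is non-zero. Fix $x\in B_2$ with $x_a\neq0$ for all $a\in S$. For
$y\in B_2$, the restriction of $\tilde x\wedge\tilde y$ to $Y$ is an exact form
$d\sigma_y$. The class of $\tilde x\wedge\tilde y$ therefore lies in the
$r'$-dimensional kernel of $H^2(D')\to H^2(Y)$. The intersection form is well
defined on this kernel. Its value on $\tilde x\wedge\tilde y$ and
$\tilde x\wedge\tilde z$ is
\begin{equation}\label{form}
\int_{D'}\tilde x\wedge\tilde y\wedge\tilde x\wedge\tilde z
-\int_Y\sigma_y\wedge x\wedge z
=\sum_{a\in S}\gamma_a\det(x_a,y_a)\det(x_a,z_a).
\end{equation}
Here the first integrand vanishes identically. The constants $\gamma_a$ are
non-zero: up to sign they are the reciprocals of the Euler numbers.

The codimension of $B_2$ in $\bigoplus_{a\in S}\mathbb R^2$ is
$q'=q_2-2(c_2-|S|)$. Hence the image of $B_2$ under
$y\mapsto(\det(x_a,y_a))_{a\in S}$ has codimension at most $q'$ in
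$\mathbb R^S$. Restricting a non-degenerate form to a subspace of codimension at
most $q'$ lowers its rank by at most $2q'$. The bilinear form \eqref{form} thus
has rank at least $|S|-2q'$, and so
\[
r'\geq|S|-2q'=c_2-2q_2+3(c_2-|S|)\geq c_2-2q_2 .
\]
Steps 2 and 3 together prove \eqref{goal}.
\end{proof}

\begin{remark}\label{fail}
Equality holds in Lemma \ref{top} when $D$ is the exterior of a link of tori in
$S^4$, for which $\chi(D)=2$. Such an exterior can carry a complete hyperbolic
metric of finite volume \cite{Iv}. The assumption on the boundary cannot be
dropped: the exterior of a surface $\Sigma$ of genus $k$ in $S^4$ has boundary
$\Sigma\times S^1$ and Euler characteristic $2k$. To treat an Einstein limit with
an end of this type, one would need information about the flow in the collapsed
region beyond the end. The arguments above provide none.
\end{remark}

\end{document}
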